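# Global regularity for 2D MHD with logarithmic viscosity and sub-Laplacian magnetic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Ye, Yuan and Zhao proved global regularity for the 2D incompressible MHD equations with viscosity $(-\Delta)^\alpha$, $\alpha>0$, and magnetic diffusion $-\Delta/\log^{\tau}(e+\Lambda)$, $0\le\tau\le\frac12$. They asked whether logarithmic viscosity suffices. We show that $\log^\rho(e+\Lambda)$ suffices for every $\rho>1+\tau$. This is new even for Laplacian magnetic diffusion, where it lowers the known threshold from $\rho>2$ to $\rho>1$. We also pass the exponent $\tau=\frac12$ in two settings. For Laplacian viscosity and arbitrary data we reach $\tau=2$. For every $\alpha>0$ and smooth data in any given ball of $H^1$ we allow magnetic diffusion $(-\Delta)^\beta$ with some $\beta<1$.

## 1. Introduction

On $\mathbb R^2$ we consider

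$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\mathcal Mu+\nabla\mathsf p=b\cdot\nabla b,\\
&\partial_tb+u\cdot\nabla b+\mathcal Lb=b\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
\end{aligned}\tag{1.1}
$$

Here $\mathcal M$ and $\mathcal L$ are Fourier multipliers with even, nonnegative, polynomially bounded symbols $\mu$ and $m$. We write $\Lambda=\sqrt{-\Delta}$, $z=(u,b)$, $\omega=\operatorname{curl}u$ and $j=\operatorname{curl}b$.

Initial data $z_0$ are always divergence free. By a *global $H^s$ solution* we mean a solution such that, for every $T<\infty$,

$$z\in L^\infty(0,T;H^s),\qquad \mathcal M^{1/2}u,\ \mathcal L^{1/2}b\in L^2(0,T;H^s).$$

### Known results

To our knowledge, the best results for arbitrary data are the following.

* **Laplacian magnetic diffusion.** Fan et al. [10] treated $\mathcal M=(-\Delta)^\alpha$ for every $\alpha>0$. Yuan and Zhao [18] allowed operators $\mathcal M$ with kernel $|y|^{-2}\psi(|y|)^{-1}$ under the Dini condition $\int_0^1\psi(r)\,dr/r<\infty$. For symbols of size $\log^\rho|\xi|$, this means $\rho>2$.

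* **No viscosity.** Global regularity holds for $\mathcal L=(-\Delta)^\beta$ with $\beta>1$ [5, 11], and for $m\approx|\xi|^2\log^\lambda|\xi|$ with $\lambda>1$ [1]. Ye [17] gave a general Dini condition.

* **Sub-Laplacian magnetic diffusion.** Deng, Ye, Yuan and Zhao [9, Theorem 1.1] treated $s\ge2$, $\mathcal M=(-\Delta)^\alpha$ with $\alpha>0$, and $m=|\xi|^2/g(|\xi|)$. There $g\ge c>0$ is smooth and nondecreasing, satisfies $r|g'|+r^2|g''|\le Cg$, and for large $r$ obeys
$$g(r)\le C\big(\log r\cdot\log\log r\cdots\log^{(k)}r\big)^{1/2}.\tag{1.2}$$

* **The critical line $\alpha+\beta=2$, $0<\beta\le1$.** For $\mu\ge|\xi|^{2\alpha}/h$ and $m\ge|\xi|^{2\beta}/g$, Wu [15], following Tao [14], required $\int^\infty\frac{dr}{r(g+h)^2}=\infty$. Barbato, Morandin and Romito [3] removed the square from Tao's condition for the periodic Navier–Stokes equations. Yamazaki [16] extended their method to periodic MHD.

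Remark 1.2 of [9] asks two questions. Can $(-\Delta)^\alpha$ be replaced by $\log^\rho(e+\Lambda)$ for some $\rho$? Can the power $\frac12$ in (1.2) be increased?

### New results

We use the following hypotheses.

**(L)** The symbol is $m=|\xi|^2/g(|\xi|)$, where $0<g\in C^2(0,\infty)$ and $r|g'|+r^2|g''|\le Cg$. There are $\kappa\in(0,\frac14)$ and a continuous monotone function $G$ such that

$$cr^{-\kappa}\le g(r)\le G(r),\qquad c\lambda^{-\kappa}\le \frac{G(\lambda r)}{G(r)}\le C\lambda^\kappa\qquad(r,\lambda\ge1).$$

**(M)** Either $\mu(\xi)\ge c|\xi|$ for $|\xi|\ge1$, or

$$\mathcal Mf(x)=c_0f(x)+\int\big(f(x)-f(x-y)\big)K(y)\,dy.\tag{1.3}$$

In the second case we assume that $c_0\ge0$, that $K$ is real and even with $\int\min(1,|y|)|K|\,dy<\infty$, and that

$$\int_{|y|<1}\Big(A\,\frac{G(1/|y|)}{|y|^2}-K(y)\Big)_+dy<\infty\qquad\text{for every }A>0.\tag{1.4}$$

**Theorem 1.** *Assume (L), (M) and*

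$$\int_1^\infty\frac{dr}{rG(r)^2}=\infty.\tag{1.5}$$

*Then every $z_0\in H^s$, $s>2$, gives a unique global $H^s$ solution. If $\mu(\xi)\ge c\log^\rho(e+|\xi|)$ for $|\xi|\ge1$ and some $\rho>1$, then $s=2$ is also allowed.*

**Corollary.** *Let $\nu,\eta>0$. Theorem 1 applies in each of the following cases.*

1. *$\mathcal M=\nu\log^\rho(e+\Lambda)$ and $\mathcal L=\eta(-\Delta)\log^{-\tau}(e+\Lambda)$, where $\tau\le\frac12$ and $\rho>\max(0,1+\tau)$.*
2. *$\mathcal L$ is any operator allowed in [9], and $\mathcal M=\nu\log^\rho(e+\Lambda)$ with $\rho>\frac32$.*
3. *$\mathcal L$ is any operator allowed in [9], and $\mathcal M=\nu(-\Delta)^\alpha$ with $\alpha>0$.*

Case 3 is the main theorem of [9]. Case 2 answers its first question, for the same magnetic operators and the same range $s\ge2$. Case 1 with $\tau=0$ improves [18] from $\rho>2$ to $\rho>1$. The threshold $\rho=1+\tau$ ends at the inviscid threshold $\tau=-1$ of [1]; indeed, (1.4) holds with $K=0$ when $\tau<-1$.

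The next two theorems concern the second question.

**Theorem 2.** *There is an absolute constant $c_*>0$ with the following property. Let $\mathcal M=(-\Delta)^\alpha$ and $\mathcal L=(-\Delta)^\beta$, where $\frac78<\beta<1$ and $\alpha>1-\beta$. If $z_0\in H^s$, $s>2$, and*

$$\|z_0\|_2\,\|\nabla z_0\|_2^{\theta}\le \frac{c_*}{\sqrt{1-\beta}},\qquad \theta=\frac{2-2\beta}{2\beta-1},\tag{1.6}$$

*then there is a unique global $H^s$ solution.*

In particular, fix any $\alpha>0$ and $R\ge1$. All $H^s$ data with $\|z_0\|_{H^1}\le R$ give global solutions whenever $0<1-\beta<\min\{\frac18,\alpha,c_*^2R^{-8/3}\}$. For results of this type for SQG and Navier–Stokes, see [8, 6].

**Theorem 3.** *Let $0<\beta\le1$ and $\alpha=2-\beta$. Let $g,h:[1,\infty)\to[1,\infty)$ be nondecreasing, with $g(2r)/g(r)\to1$ and $h(2r)/h(r)\to1$ as $r\to\infty$. If $\beta=1$, assume also that $h\le Cg$. Suppose that*

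$$\mu(\xi)\ge \frac{c|\xi|^{2\alpha}}{h(|\xi|)},\quad m(\xi)\ge \frac{c|\xi|^{2\beta}}{g(|\xi|)}\quad(|\xi|\ge1),\qquad \int_1^\infty\frac{dr}{r\sqrt{g(r)h(r)}}=\infty .$$

*Then every $z_0\in H^s$, $s>2$, gives a unique global $H^s$ solution.*

The new feature of Theorem 3 is that the geometric mean of $g$ and $h$ replaces their sum. For $\mathcal M=-\Delta$ it allows $\mathcal L=-\Delta/\log^\tau(e+\Lambda)$ for all $\tau\le2$. The results of [9, 15] give $\tau\le\frac12$, and removing the square from Wu's condition gives only $\tau\le1$.

We do not settle the case $\mathcal M=0$, $\mathcal L=-\Delta$. Nor do we settle the second question for arbitrary data when $0<\alpha<1$.

### Method

The quantity $\mathcal Lb-b\cdot\nabla u$ is smoother than either of its terms, as was exploited in [18] and [9, Section 4]. So the forcing in the vorticity equation is $b\cdot\nabla\mathcal L^{-1}(b\cdot\nabla\omega)$ plus a better remainder. The idea of absorbing a singular-integral forcing by weak nonlocal dissipation goes back to Constantin and Vicol [7].

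Our main observation is that $b\cdot\nabla\mathcal L^{-1}b\cdot\nabla$ is symmetric and annihilates constants, because $\operatorname{div}b=0$. It is therefore exactly a jump operator with a signed kernel. We compare this kernel pointwise with $K$, using only $\|b\|_\infty$. This gives $L^p$ estimates for $\omega$ that are uniform in $p$.

Theorem 3 adapts the tail-dissipation recursion of [3]. It uses the fact that every cubic term in the energy flux contains a velocity factor.

## 2. Standard facts

Put $D_s=\|\mathcal M^{1/2}u\|_{H^s}^2+\|\mathcal L^{1/2}b\|_{H^s}^2$. The usual local theory for ideal MHD (see [4, 12]) applies unchanged, since $\mathcal M$ and $\mathcal L$ are nonnegative multipliers. For $s>2$ there is a unique local solution. It continues as long as its $H^s$ norm stays bounded, and it preserves higher regularity. It satisfies

$$\|z(t)\|_2^2+2\int_0^tD_0\,dt'=\|z_0\|_2^2,\tag{2.1}$$

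$$\tfrac12\tfrac d{dt}\|z\|_{H^s}^2+D_s\le C\|\nabla z\|_\infty\|z\|_{H^s}^2,\tag{2.2}$$

$$\|\nabla z\|_\infty\le C\big(1+\|z\|_2+\|(\omega,j)\|_\infty\log(e+\|z\|_{H^s})\big).\tag{2.3}$$

Two solutions satisfy $\frac d{dt}\|z-z'\|_2^2\le C\|\nabla z\|_\infty\|z-z'\|_2^2$.

It therefore suffices to consider $H^\infty$ solutions on a bounded interval $[0,T)$ and to bound their $H^s$ norms in terms of $T$ and an upper bound for $\|z_0\|_{H^s}$. General data follow by Fourier truncation, which preserves (1.6), and by the $L^2$ stability estimate.

Unless called absolute, constants may depend on these two quantities and on the operators. We write $L^qX=L^q(0,T;X)$ and use the unitary Fourier transform.

Taking the curl of (1.1) gives

$$
\begin{aligned}
\partial_t\omega+u\cdot\nabla\omega+\mathcal M\omega&=b\cdot\nabla j,\\
\partial_tj+u\cdot\nabla j+\mathcal Lj&=b\cdot\nabla\omega+Q,
\end{aligned}\tag{2.4}
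$$

where $Q=2\partial_1b_1(\partial_2u_1+\partial_1u_2)-2\partial_1u_1(\partial_2b_1+\partial_1b_2)$.

## 3. The $H^1$ bound

The following lemma extends [9, Lemma 3.2].

**Lemma 1.** *Under the hypotheses of Theorem 1 or Theorem 2,*

$$\sup_{t<T}\|z\|_{H^1}^2+\int_0^T\big(\|\mathcal M^{1/2}\omega\|_2^2+\|\mathcal L^{1/2}j\|_2^2\big)dt\le C.\tag{3.1}$$

*Proof.* Let $Y=\|\omega\|_2^2+\|j\|_2^2=\|\nabla z\|_2^2$ and write $r=|\xi|$. By (2.4) and the embedding $\dot H^{1/2}\subset L^4$,

$$\tfrac12Y'+\|\mathcal M^{1/2}\omega\|_2^2+\int r^2m|\hat b|^2d\xi=\int Qj\,dx\le a\int r^3|\hat b|^2d\xi,$$

where $a=C_0Y^{1/2}$ and $C_0$ is absolute. Since $ar^3=m\cdot ag\cdot r$, we have

$$ar^3\le\tfrac12r^2m+\tfrac12a^2g^2m\,\mathbf 1_{\{r\le2ag(r)\}}.\tag{3.2}$$

Let $\mathcal D$ denote the integrand in (3.1).

*The setting of Theorem 1.* Frequencies $r\le1$ contribute at most $a\|z_0\|_2^2$. If $1\le r\le2ag(r)$, then $g(r)\le Cr^{1/2}$ gives $r\le C(1+Y)$. Hence $g(r)\le C(1+G(1+Y))$ for such $r$. With $X=1+Y$ we obtain

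$$X'+\mathcal D\le CX(1+G(X))^2(1+D_0).$$

Since $G$ is monotone, (1.5) implies $\int_1^\infty\frac{dX}{X(1+G(X))^2}=\infty$. By (2.1), $X$ is bounded. Integrating the inequality then bounds $\int_0^T\mathcal D$.

*The setting of Theorem 2.* Now $g=r^{2-2\beta}$, so $r\le2ag(r)$ implies $g(r)\le(2a)^\theta$. As $\theta<\frac13$, (3.2) gives

$$Y'+\mathcal D\le C_1Y^{1+\theta}D_0$$

with $C_1$ absolute. For $z_0\ne0$, (2.1) yields

$$Y(t)^{-\theta}\ge Y(0)^{-\theta}-\tfrac12C_1\theta\|z_0\|_2^2.$$

We have $\theta\le\frac83(1-\beta)$. With $c_*^2=3/(8C_1)$, condition (1.6) makes the right side at least $\frac12Y(0)^{-\theta}$. This proves (3.1). ∎

## 4. A maximum principle for the vorticity

In this section we assume (L). Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$. Let $P_0$ have symbol $\chi$, and let $P_k$ have symbol $\varphi(2^{-k}\xi)$ for $k\ge1$.

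For $k\ge1$ put

$$m_k=4^k/g(2^k)\ge c\,2^{(2-\kappa)k},$$

and let $\Gamma_k$ be the convolution kernel of $\mathcal L^{-1}P_k$. It is real, smooth and even.

**Lemma 2.** *For $k\ge1$ and $1\le p\le\infty$,*

$$\|e^{-t\mathcal L}P_kf\|_p\le Ce^{-ctm_k}\|P_kf\|_p,\qquad\|\mathcal L^{\pm1}P_kf\|_p\le Cm_k^{\pm1}\|P_kf\|_p.\tag{4.1}$$

*Moreover,*

$$H(y):=\sum_{k\ge1}|\nabla^2\Gamma_k(y)|\le
\begin{cases}CG(1/|y|)\,|y|^{-2},&0<|y|\le1,\\ C|y|^{-5/2},&|y|\ge1.\end{cases}\tag{4.2}$$

*Proof.* By (L), the functions $a_k(r)=r^2g(2^k)/g(2^kr)$ and $1/a_k$ are bounded in $C^2[\frac14,4]$, uniformly in $k$. Note that $m(2^k\xi)=m_ka_k(|\xi|)$.

Take a smooth $\tilde\varphi$ supported in $\frac14<|\xi|<4$ and equal to $1$ on the support of $\varphi$. Apply the inequality $\|\mathcal F^{-1}\psi\|_1\le C\|\psi\|_{H^2}$ to $\psi=\tilde\varphi e^{-tm_ka_k}$ and to $\psi=\tilde\varphi a_k^{\pm1}$. After rescaling, this gives (4.1).

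For (4.2), let $\phi(|\xi|)=\varphi(\xi)/a_k(|\xi|)$ and $\psi=\xi_i\xi_l\phi(|\xi|)$. Then

$$|\partial_i\partial_l\Gamma_k(y)|=C4^kg(2^k)\,|\mathcal F^{-1}\psi(2^ky)|,\qquad 
\Delta\psi=\xi_i\xi_l\Big(\phi''+\frac{5\phi'}{|\xi|}\Big)+2\delta_{il}\phi .$$

The radial factors in $\Delta\psi$ are uniformly bounded and supported in $[\frac12,2]$. Stationary phase on the circle gives

$$\Big|\int_{S^1}e^{\mathrm ix\cdot\vartheta}d\vartheta\Big|+\Big|\int_{S^1}\vartheta_i\vartheta_l\,e^{\mathrm ix\cdot\vartheta}d\vartheta\Big|\le C|x|^{-1/2}.$$

Using polar coordinates, we get $|x|^2|\mathcal F^{-1}\psi(x)|=|\mathcal F^{-1}\Delta\psi(x)|\le C|x|^{-1/2}$. Since $\mathcal F^{-1}\psi$ is also uniformly bounded,

$$|\nabla^2\Gamma_k(y)|\le C4^kG(2^k)(1+2^k|y|)^{-5/2}.$$

For $|y|\ge1$, sum over $k$ using $G(2^k)\le C2^{\kappa k}$. For $|y|\le1$, put $\lambda_k=2^k|y|$. By (L), $G(2^k)\le CG(1/|y|)\max(\lambda_k,\lambda_k^{-1})^\kappa$. The claim follows because

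$$\sum_k\lambda_k^2(1+\lambda_k)^{-5/2}\max(\lambda_k,\lambda_k^{-1})^\kappa\le C.\qquad∎$$

Define

$$\mathcal B\omega=\sum_{k\ge1}b\cdot\nabla\mathcal L^{-1}P_k(b\cdot\nabla\omega).$$

**Lemma 3.** *Assume (L) and the second alternative in (M). Let $u,b,\omega,f$ be continuous in time with values in $H^\infty$. Assume that $\operatorname{div}u=\operatorname{div}b=0$, that $\|b\|_{L^\infty L^\infty}\le B$, and that*

$$\partial_t\omega+u\cdot\nabla\omega+\mathcal M\omega=\mathcal B\omega+f.\tag{4.3}$$

*Then $C_B:=2\|(B^2H-K)_+\|_1$ is finite. For every even integer $p\ge2$ and for $p=\infty$,*

$$\|\omega(t)\|_p\le e^{C_Bt}\Big(\|\omega(0)\|_p+\int_0^t\|f\|_p\,dt'\Big).\tag{4.4}$$

*Proof.* The finiteness of $C_B$ follows from (1.4), (4.2) and the integrability of $K$ on $|y|\ge1$.

Let $p$ be even and put $\phi=\omega^{p-1}$. Define

$$\mathcal Q(x,x')=(\omega(x)-\omega(x'))(\phi(x)-\phi(x'))\ge0,\qquad q(y)=\int\mathcal Q(x,x-y)\,dx .$$

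Hölder's inequality gives $0\le q\le4\|\omega\|_p^p$. Smoothness gives $q(y)=O(|y|^2)$, so the integrals below converge. Since $K$ is even,

$$\langle\mathcal M\omega,\phi\rangle=c_0\|\omega\|_p^p+\frac12\int Kq\,dy.\tag{4.5}$$

Since $b\cdot\nabla\omega=\partial_l(b_l\omega)$, the $k$-th term of $\mathcal B$ has the kernel

$$J_k(x,x')=b_i(x)\,b_l(x')\,\partial_i\partial_l\Gamma_k(x-x').$$

This kernel is symmetric in $(x,x')$ and integrable in each variable. Because $\operatorname{div}b=0$,

$$\int J_k(x,x')\,dx'=b\cdot\nabla\mathcal L^{-1}P_k(\operatorname{div}b)(x)=0.$$

Expanding $\mathcal Q$, we therefore find

$$\iint J_k\,\phi(x)\omega(x')\,dx\,dx'=-\frac12\iint J_k\,\mathcal Q\,dx\,dx'\le\frac{B^2}2\int|\nabla^2\Gamma_k|\,q\,dy.$$

Summing over $k$ and subtracting (4.5) gives

$$\langle(\mathcal B-\mathcal M)\omega,\phi\rangle\le\frac12\int(B^2H-K)\,q\,dy\le C_B\|\omega\|_p^p.$$

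Now test (4.3) with $\phi$. The transport term vanishes, so $\frac d{dt}\|\omega\|_p\le C_B\|\omega\|_p+\|f\|_p$. This proves (4.4) for even $p$. The case $p=\infty$ follows by letting $p\to\infty$. ∎

## 5. Proofs of Theorems 1 and 2

**Proposition 4.** *Assume (L), (M) and (3.1), and let $s>2$. Then $\sup_{t<T}\|z\|_{H^s}\le C$.*

*Proof.* Suppose first that $\mu\ge c|\xi|$ for $|\xi|\ge1$. The symbol $m$ has the same lower bound, so (3.1) gives $\nabla z\in L^2H^{1/2}\subset L^2L^4$. With $\langle\Lambda\rangle=(1-\Delta)^{1/2}$, the commutator estimate of [12, 13] reads

$$\|[\langle\Lambda\rangle^s,f_1]\nabla f_2\|_2\le C\big(\|\nabla f_1\|_4\|\langle\Lambda\rangle^sf_2\|_4+\|\langle\Lambda\rangle^sf_1\|_4\|\nabla f_2\|_4\big).$$

It yields

$$\tfrac d{dt}\|z\|_{H^s}^2+c\|z\|_{H^{s+1/2}}^2\le C\|z\|_{H^s}^2+C\|\nabla z\|_4\|z\|_{H^{s+1/2}}\|z\|_{H^s}.$$

Young's and Gronwall's inequalities finish this case.

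From now on assume the second alternative in (M). Then $\|\mathcal Mu\|_p\le C\|u\|_{W^{1,p}}$. Each statement below that a function belongs to a space includes a bound on its norm.

**Step 0: setup.** Put $v=\partial_tb$ and $F=b\cdot\nabla u-u\cdot\nabla b=\partial_i(b_iu-u_ib)$. With $\mathbb P$ the Leray projection,

$$\partial_tb+\mathcal Lb=F,\qquad \partial_tv+\mathcal Lv=\partial_tF,\qquad\partial_tu=\mathbb P\,\partial_i(b_ib-u_iu)-\mathcal Mu,\tag{5.1}$$

$$\partial_tF=\partial_i\big(v_iu-u_iv+b_i\,\partial_tu-(\partial_tu_i)\,b\big).\tag{5.2}$$

Since $z_0\in H^2$ and $m\le C(1+|\xi|)^{2+\kappa}$, we have $v(0)\in H^{-\kappa}$. The low frequencies $P_0b$ and $P_0v$ belong to $L^\infty L^2$, by (3.1) and (5.1).

For $k\ge1$, (4.1) and Duhamel's formula show that a solution of $\partial_tw+\mathcal Lw=\Phi$ satisfies

$$\|P_kw\|_{L^\infty L^p}\le C\big(\|P_kw(0)\|_p+2^{(\kappa-2)k}\|P_k\Phi\|_{L^\infty L^p}\big),\tag{5.3}$$

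$$2^{(2-\kappa)k}\|P_kw\|_{L^1L^p}+\|P_k\partial_tw\|_{L^1L^p}\le C\big(\|P_kw(0)\|_p+\|P_k\Phi\|_{L^1L^p}\big).\tag{5.4}$$

Write the current equation as

$$\mathcal Lj=b\cdot\nabla\omega+\mathcal R,\qquad \mathcal R=Q-\operatorname{curl}v-\operatorname{div}(uj).$$

Then $\omega$ solves (4.3) with

$$f=b\cdot\nabla\Big(P_0j+\sum_{k\ge1}\mathcal L^{-1}P_k\mathcal R\Big).$$

Fix $\varepsilon>0$ with $2\kappa+\varepsilon<\frac12$. We will prove that $b\in L^\infty L^\infty$ and that

$$\|P_k\mathcal R\|_{L^1L^p}\le C2^{(\frac12+\kappa+\varepsilon)k}\qquad(k\ge1),\tag{5.5}$$

first for $p=4$ and then for $p=\infty$. For either value of $p$, these bounds and (4.1) imply

$$\|f\|_{L^1L^p}\le C+C\sum_{k\ge1}2^{(\kappa-1)k}\,2^{(\frac12+\kappa+\varepsilon)k}\le C.$$

Lemma 3 then gives $\omega\in L^\infty L^p$.

**Step 1: $p=4$.** We write $H^{\sigma-}$ to mean $H^{\sigma'}$ for every $\sigma'<\sigma$. We use the standard product law on $\mathbb R^2$ (see [2, Chapter 2]):

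$$H^{s_1}\cdot H^{s_2}\subset H^{s_1+s_2-1}\qquad(s_1,s_2<1,\ \ s_1+s_2>0).$$

Since $z\in L^\infty H^1$, we have $F,\partial_tu\in L^\infty H^{0-}$. Applying (5.3) and (5.4) to $b$ with $p=2$ gives

$$b\in L^\infty H^{(2-\kappa)-}\subset L^\infty(W^{1,4}\cap L^\infty),\qquad v\in L^1H^{0-}.$$

By (5.2) and the product law, $\partial_tF\in L^1H^{(-1)-}$. Applying (5.4) to $v$ now gives

$$v\in L^1H^{(1-\kappa)-}\subset L^1L^4 .$$

The product law also gives $Q\in L^\infty H^{(-\kappa)-}$ and $uj\in L^\infty H^{(1-\kappa)-}$. Hence $\mathcal R\in L^1H^{(-\kappa)-}$. Bernstein's inequality gives (5.5) for $p=4$, and so $\omega\in L^\infty L^4$.

**Step 2: $p=\infty$.** We now know that $u,b\in L^\infty W^{1,4}\subset L^\infty C^{1/2}$. Thus $F,\partial_tu\in L^\infty L^4$.

Applying (5.4) to $b$ with $p=4$ gives $\|P_kb\|_{L^1L^4}\le C2^{(\kappa-2)k}$. By Bernstein's inequality, $\|P_k\nabla b\|_{L^1L^\infty}\le C2^{(\kappa-\frac12)k}$. Therefore

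$$\nabla b\in L^1C^{\frac12-\kappa-\varepsilon}.\tag{5.6}$$

It follows that $Q\in L^1L^4$ and $uj\in L^1C^{\frac12-\kappa-\varepsilon}$. So the terms $Q$ and $\operatorname{div}(uj)$ obey the bound (5.5) with $p=\infty$.

By (5.2) and $v\in L^1L^4$, we have $\|P_k\partial_tF\|_{L^1L^4}\le C2^k$. Also $\|P_kv(0)\|_4\le C2^{(\frac12+\kappa)k}\le C2^k$. Hence (5.4) gives $\|P_kv\|_{L^1L^4}\le C2^{(\kappa-1)k}$, and

$$\|P_k\operatorname{curl}v\|_{L^1L^\infty}\le C2^{(\frac12+\kappa)k}.$$

This proves (5.5) for $p=\infty$, so $\omega\in L^\infty L^\infty$. By (5.6), $j\in L^1L^\infty$. The proposition now follows from (2.2), (2.3) and Gronwall's inequality. ∎

**Proof of Theorem 1.** For $s>2$, combine Lemma 1 and Proposition 4.

Let $s=2$. Both symbols are at least $c\log^\rho(e+|\xi|)$ for $|\xi|\ge1$, with $\rho>1$. For a smooth solution and $t\le1$, put $N(t)=\|z(t)\|_{H^{2+t}}^2$.

Since $\int_{|\xi|\ge1}|\xi|^{-2}\log^{-\rho}(e+|\xi|)\,d\xi<\infty$, the Cauchy–Schwarz inequality gives

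$$\|\nabla z\|_\infty\le C\||\xi|\hat z\|_1\le C\big(N^{1/2}+D_{2+t}^{1/2}\big).$$

Estimate (2.2), with $\||\xi|\hat z\|_1$ in place of $\|\nabla z\|_\infty$, holds uniformly for exponents in $[2,3]$. This follows from the mean value theorem for the Sobolev weight and Young's convolution inequality.

Differentiating the exponent $2+t$ produces a factor $\frac12\log(1+|\xi|^2)$, which is at most $\frac12\min(\mu,m)+C$. Hence

$$N'+\tfrac12D_{2+t}\le C(1+N)^2.$$

So there is $t_0>0$, depending only on an upper bound for $\|z_0\|_{H^2}$, such that $\sup_{[0,t_0]}N$ and $\int_0^{t_0}(D_2+\|\nabla z\|_\infty)\,dt$ are bounded.

From time $t_0$ on, apply the case $s=2+t_0$. The smooth approximations are then uniformly bounded in the class of global $H^2$ solutions, with $\nabla z\in L^1L^\infty$. Existence and uniqueness follow from $L^2$ stability. ∎

**Proof of Theorem 2.** Hypothesis (L) holds with $g=G=r^\kappa$ and $\kappa=2-2\beta<\frac14$. If $\alpha\ge\frac12$, the first alternative in (M) holds. If $\alpha<\frac12$, then (1.3) holds with $K=c_\alpha|y|^{-2-2\alpha}$, and (1.4) follows from $2\alpha>\kappa$. Now apply Lemma 1 and Proposition 4. ∎

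## 6. Proof of the Corollary

**Lemma 5.** *For $\rho>0$, the operator $\log^\rho(e+\Lambda)$ has the form (1.3) with $c_0=1$ and a radial kernel satisfying $\int\min(1,|y|)|K|\,dy<\infty$. Moreover $K=K_1+K_2$, where $K_2\in L^1$ and*

$$K_1(y)\ge c\,|y|^{-2}\log^{\rho-1}(1/|y|)\qquad\text{for small }|y|.$$

*Proof.* With principal branches, $\Psi(\lambda)=(\log(e+\lambda))^\rho$ is holomorphic off $(-\infty,1-e]$. So is $(\Psi(\lambda)-1)/\lambda$. The latter function tends to zero at infinity. Along the cut it is locally bounded, except for a logarithmic singularity at $-e$. Cauchy's formula around the cut therefore gives

$$\Psi(\lambda)=1+\int_{e-1}^\infty\frac{\lambda}{\lambda+a}\,w(a)\,\frac{da}a,\qquad w(a)=\frac1\pi\operatorname{Im}\Psi(-a+\mathrm i0).$$

The function $w$ is locally integrable. As $a\to\infty$,

$$w(a)=\pi^{-1}\operatorname{Im}(\log(a-e)+\mathrm i\pi)^\rho\sim\rho\log^{\rho-1}a.$$

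Consider the following average of Poisson kernels:

$$\Pi(y)=\frac1{2\pi}\int_0^\infty\frac{te^{-t}\,dt}{(t^2+|y|^2)^{3/2}}.$$

It is a positive, radially decreasing probability density, and $\Pi(y)\le C|y|^{-3}$. Its characteristic function is $(1+|\xi|)^{-1}$. Thus

$$\frac{|\xi|}{|\xi|+a}=\int(1-\cos\xi\cdot y)\,a^2\Pi(ay)\,dy .$$

Define $K(y)=\int_{e-1}^\infty a^2\Pi(ay)\,w(a)\,da/a$. Since $\int|y|^{1/2}\Pi\,dy<\infty$, we have

$$\int\min(1,|y|)\,a^2\Pi(ay)\,dy\le Ca^{-1/2}.$$

This proves the stated integrability of $K$ and, by Fubini's theorem, formula (1.3).

Choose $a_0$ such that $w(a)\ge\frac\rho2\log^{\rho-1}a$ for $a\ge a_0$. Let $K_2$ be the contribution of $a<a_0$; it is integrable. Let $K_1$ be the rest. Restricting its defining integral to $1/|y|\le a\le2/|y|$ gives the lower bound. ∎

By Lemma 5, condition (1.4) holds for $\nu\log^\rho(e+\Lambda)$ whenever $G(r)=o(\log^{\rho-1}r)$.

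In case 1, take $G=g=\eta^{-1}\log^\tau(e+r)$. Then (L) is clear, (1.5) follows from $\tau\le\frac12$, and (1.4) follows from $\tau<\rho-1$.

In cases 2 and 3, let $G$ be a large multiple of the right side of (1.2), evaluated at $r+r_0$ with $r_0$ large. Then (L) and (1.5) hold. For $\rho>\frac32$ we have $G=o(\log^{\rho-1}r)$, which gives case 2. For $\alpha>0$ we have $G=o(r^{2\alpha})$, so (M) follows as in the proof of Theorem 2. This gives case 3. ∎

## 7. Proof of Theorem 3

Let $A_0=\{|\xi|<1\}$ and $A_k=\{2^{k-1}\le|\xi|<2^k\}$ for $k\ge1$. Set

$$U_k=\|\hat u\|_{L^2(A_k)},\qquad Z_k=\|\hat z\|_{L^2(A_k)},\qquad \gamma_k=\sqrt{g(2^k)h(2^k)},$$

$$e_k=\frac{2^{2\alpha k}U_k^2}{h(2^k)}+\frac{2^{2\beta k}Z_k^2}{g(2^k)},\qquad\delta_k=\int_0^Te_k\,dt .$$

A tilde denotes the sum over the indices $k-1$ and $k$. For example, $\tilde Z_k=Z_{k-1}+Z_k$, with $Z_{-1}=0$.

The sequence $\gamma_k\ge1$ is nondecreasing, $\gamma_{k+1}/\gamma_k\to1$, and $\sum1/\gamma_k=\infty$. In particular,

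$$\gamma_k\le C_\varepsilon2^{\varepsilon(k-l)}\gamma_l\qquad(k\ge l,\ \varepsilon>0).\tag{7.1}$$

The hypotheses also imply $\mu\ge c|\xi|^{2\beta}/g$ for $|\xi|\ge1$. Hence $e_k\le C\int_{A_k}(\mu|\hat u|^2+m|\hat b|^2)\,d\xi$ for $k\ge1$. Since $e_0\le2\|z\|_2^2$, (2.1) gives $\sum_k\delta_k\le C$.

**Step 1: a weighted energy inequality.** Let $n\in\{0,1,\dots,\infty\}$. Let $W>0$ be locally Lipschitz, with $0\le rW'\le C_WW$. Assume that $W$ is constant on $[0,1]$ and, if $n<\infty$, on $[2^n,\infty)$. Put $W_k=W(2^k)$ and $E_W=\int W(|\xi|)|\hat z|^2d\xi$. We claim that

$$E_W'+c\sum_{k\ge1}W_ke_k\le C\sum_{l\le n}\sum_{k\ge l}2^{\beta(l-k)}\gamma_kW_k\tilde Z_k\sqrt{e_l\tilde e_k},\tag{7.2}$$

where the constants depend on $W$ only through $C_W$.

For a divergence-free field $f_1$, define

$$\mathcal T(f_1;f_2,f_3)=\langle f_1\cdot\nabla f_2,W(\Lambda)f_3\rangle+\langle f_1\cdot\nabla f_3,W(\Lambda)f_2\rangle.$$

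The nonlinear contribution to $E_W'$ is

$$-\mathcal T(u;u,u)-\mathcal T(u;b,b)+2\mathcal T(b;b,u).\tag{7.3}$$

Write $\mathcal T$ as an integral over $\xi_1+\xi_2+\xi_3=0$, and let $r_i=|\xi_i|$. Since $\hat f_1(\xi_1)\cdot\xi_2=-\hat f_1(\xi_1)\cdot\xi_3$, the integrand is bounded by

$$C\min(r_2,r_3)\,|W(r_2)-W(r_3)|\prod_{i=1}^3|\hat f_i(\xi_i)|.$$

Suppose that $r_2\le r_3$; the other case is symmetric. Then $r_2(W(r_3)-W(r_2))$ is at most $r_2W(r_3)$. It is also at most $C_W(r_3-r_2)W(r_3)\le C_Wr_1W(r_3)$. So the multiplier is bounded by $Cr_{\min}W(r_{\max})$, and it vanishes if $r_{\min}\ge2^n$.

Let the smallest frequency lie in $A_l$ and the largest in $A_k$. The middle one then lies in $A_{k-1}\cup A_k$. Apply Young's convolution inequality together with $\|\hat f\|_{L^1(A_l)}\le C2^l\|\hat f\|_{L^2(A_l)}$. Each term of (7.3) contains a factor $u$, so (7.3) is at most

$$C\sum_{l\le n}\sum_{k\ge l}4^lW_k\tilde Z_k\big(U_l\tilde Z_k+Z_l\tilde U_k\big).$$

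Since $\alpha+\beta=2$ and $g,h$ are nondecreasing,

$$4^lU_l\tilde Z_k\le C2^{\beta(l-k)}\gamma_k\sqrt{e_l\tilde e_k},\qquad 4^lZ_l\tilde U_k\le C2^{\alpha(l-k)}\gamma_k\sqrt{e_l\tilde e_k}.$$

As $\alpha\ge\beta$, this proves (7.2).

**Step 2: the tail of the dissipation.** For finite $n$, take $W(r)=\min\{1,2^{-n}\max(1,r)\}^\beta$. Put

$$S_n=\sup_{t<T}E_W^{1/2}\le\|z_0\|_2,\qquad d_n=2^{-\beta n/2}+\sum_{k\ge0}2^{-\beta|k-n|/2}\delta_k .$$

We have $E_W(0)\le2^{-\beta n}\|z_0\|_{H^1}^2\le Cd_n^2$ and $W_k^{1/2}\tilde Z_k\le CS_n$. We also have

$$\gamma_kW_k^{1/2}\le C\gamma_n2^{\beta(k-n)/2}.$$

For $k\le n$ this follows from monotonicity, and for $k>n$ from (7.1).

The time integral of the right side of (7.2) is therefore at most

$$CS_n\gamma_n\sum_{l\le n}\sum_{k\ge l}2^{\beta(l-\frac k2-\frac n2)}(\delta_l+\tilde\delta_k)\le CS_n\gamma_nd_n .$$

To see the last inequality, sum first in $k$ for the term $\delta_l$, and first in $l\le\min(k,n)$ for the term $\tilde\delta_k$.

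Thus $S_n^2+c\sum_{k>n}\delta_k\le Cd_n^2+CS_n\gamma_nd_n$. Young's inequality gives

$$\sum_{k>n}\delta_k\le C\gamma_n^2d_n^2.\tag{7.4}$$

**Step 3: geometric decay.** Let $x_n=(\sum_{i\ge n}d_i)^{1/2}$, so that $0<x_n\le x_0\le C$. Summing geometric series and using (7.4), we get

$$x_n^2\le Cd_n+C\sum_{k>n}\delta_k\le C(d_n+\gamma_n^2d_n^2).$$

Hence $d_n\ge c\min(x_n^2,x_n/\gamma_n)$. So for some $c_1\in(0,1)$,

$$x_n-x_{n+1}\ge\frac{d_n}{2x_n}\ge c_1\min(x_n,1/\gamma_n).\tag{7.5}$$

Choose $n_0$ such that $(1-c_1)\gamma_{n+1}\le\gamma_n$ for all $n\ge n_0$. As long as $\gamma_nx_n>1$, (7.5) lowers $x_n$ by at least $c_1/\gamma_n$. Since $\sum1/\gamma_n=\infty$, there is $n_1\ge n_0$ with $\gamma_{n_1}x_{n_1}\le1$. It is bounded in terms of the preceding constants.

By induction, (7.5) gives $x_{n+1}\le(1-c_1)x_n$ and $\gamma_{n+1}x_{n+1}\le1$ for all $n\ge n_1$. Thus $\delta_n\le x_n^2$ decays geometrically. By (7.1),

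$$\Theta(t):=\sum_l\gamma_l^2e_l(t)\quad\text{satisfies}\quad\int_0^T\Theta\,dt\le C.$$

**Step 4: the $H^s$ bound.** Take $W=\max(1,r)^{2s}$ and $n=\infty$, so that $E_W\approx\|z\|_{H^s}^2$. By (7.1),

$$\sum_{l\le k}2^{\beta(l-k)}\gamma_k\sqrt{e_l}\le C\sqrt\Theta.$$

The right side of (7.2) is therefore at most $C(\Theta E_W)^{1/2}\big(\sum_{k\ge0}W_ke_k\big)^{1/2}$. Since $W_0e_0\le2E_W$, Young's inequality gives

$$E_W'\le C(1+\Theta)E_W.$$

Gronwall's inequality bounds $\|z\|_{H^s}$ on $[0,T)$. By Section 2, this proves Theorem 3. ∎

## References

1. L. Agélas, *Global regularity for logarithmically critical 2D MHD equations with zero viscosity*, Monatsh. Math. 181 (2016), 245–266.
2. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
3. D. Barbato, F. Morandin, M. Romito, *Global regularity for a slightly supercritical hyperdissipative Navier–Stokes system*, Anal. PDE 7 (2014); arXiv:1407.6734.
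4. R. Caflisch, I. Klapper, G. Steele, *Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD*, Comm. Math. Phys. 184 (1997), 443–455.
5. C. Cao, J. Wu, B. Yuan, *The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion*, SIAM J. Math. Anal. 46 (2014), 588–602.
6. M. Colombo, S. Haffter, *Global regularity for the hyperdissipative Navier–Stokes equation below the critical order*, J. Differential Equations 275 (2021).
7. P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012), 1289–1321.
8. M. Coti Zelati, V. Vicol, *On the global regularity for the supercritical SQG equation*, Indiana Univ. Math. J. 65 (2016).
9. C. Deng, Z. Ye, B. Yuan, J. Zhao, *Global regularity of 2D generalized incompressible magnetohydrodynamic equations*, arXiv:2206.12666.
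10. J. Fan, H. Malaikah, S. Monaquel, G. Nakamura, Y. Zhou, *Global Cauchy problem of 2D generalized MHD equations*, Monatsh. Math. 175 (2014), 127–131.
11. Q. Jiu, J. Zhao, *Global regularity of 2D generalized MHD equations with magnetic diffusion*, Z. Angew. Math. Phys. 66 (2015), 677–687.
12. T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.
13. C. Kenig, G. Ponce, L. Vega, *Well-posedness of the initial value problem for the Korteweg–de Vries equation*, J. Amer. Math. Soc. 4 (1991), 323–347.
14. T. Tao, *Global regularity for a logarithmically supercritical hyperdissipative Navier–Stokes equation*, Anal. PDE 2 (2009), 361–366.
15. J. Wu, *Global regularity for a class of generalized magnetohydrodynamic equations*, J. Math. Fluid Mech. 13 (2011), 295–305.
16. K. Yamazaki, *Global regularity of logarithmically supercritical MHD system with improved logarithmic powers*, Dyn. Partial Differ. Equ. 15 (2018), 147–173.
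17. Z. Ye, *Remark on the global regularity of 2D MHD equations with almost Laplacian magnetic diffusion*, J. Evol. Equ. 18 (2018), 821–844; arXiv:2205.00688.
18. B. Yuan, J. Zhao, *Global regularity of 2D almost resistive MHD equations*, Nonlinear Anal. Real World Appl. 41 (2018), 53–65; arXiv:1602.04549.
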